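\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,hypertexnames=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Risk}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm F}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Minimax Estimation of Nonlinear Functionals of the Spectral Density of a Gaussian Random Field}
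\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropy rates, information rates and the rate--distortion curve of a stationary Gaussian process are given by integrals $\int\varphi(f)$ of a nonlinear function of its spectral density $f$. This paper determines the minimax rate for estimating such integrals from $N=n^d$ observations of a vector-valued Gaussian field on a cube of $\Z^d$. If $f$ is $\beta$-H\"older and $\varphi$ is $s$-H\"older, then for all $\beta,s>0$ and $d\ge1$ the rate is
\[
N^{-1/2}+n^{-2\beta}+n^{-(\beta+s-1)}\one(s>1)+\big\{N^{\beta}(\log N)^{\beta+d}\big\}^{-s/(2\beta+d)} .
\]
Uniformly efficient estimation is possible if and only if $\beta>d/4$, $\beta+s-1>d/2$ and $s\ge1+d/(2\beta)$. For every smooth nonaffine $\varphi$ the rate is $N^{-1/2}+n^{-2\beta}$, and a single estimator attains it for all $\beta$. The exact rate is also obtained for the nonsmooth integrals that arise in water-filling. The estimator combines lag-window estimates from separated blocks in a Taylor expansion whose degree decreases with the resolution level.
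\end{abstract}

\section{Introduction}

Since the work of Szeg\H{o} and Kolmogorov on prediction, the basic characteristics of a stationary Gaussian process have been expressed as integrals
\begin{equation}\label{e:Phi}
\Phi(f)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\varphi(f(\theta))\,d\theta
\end{equation}
of its spectral density. The prediction error, the entropy rate and the mutual information rate correspond to smooth integrands $\varphi$. The rate--distortion curve \citep{kolmogorov} corresponds to integrands with a kink. The estimation of the prediction error was studied by \cite{davis} and \cite{hannan}, and that of more general functionals by \cite{alekseev}, \cite{hasminskii}, \cite{ginovyan03,ginovyan11} and \cite{fay}, among others.

This literature mainly gives sufficient conditions for the parametric rate, or for efficiency, in scalar time series. A standard approach is to plug in a smoothed periodogram $\hat f$ and to bound the nonlinear remainder by $\int|\hat f-f|^2$. With $N$ observations and a $\beta$-H\"older spectral density, this bound is at best of order $N^{-2\beta/(2\beta+d)}$, so the argument requires $\beta>d/2$. For independent observations, the limits of functional estimation have been understood in much greater detail since \cite{bickel}, \cite{birge} and \cite{lepski}. Optimal procedures in that setting use independence to estimate products without bias, whereas a field with a rough spectrum has slowly decaying correlations and no independent subsamples. As far as we know, the literature determines neither the minimax rate for \eqref{e:Phi}, as a function of the smoothness of $f$ and $\varphi$, nor the exact range in which efficient estimation is possible.

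This paper settles both questions for vector-valued Gaussian fields observed on $\{1,\ldots,n\}^d$. Put $N=n^d$ and
\begin{equation}\label{e:rho}
\delta_n=\frac1{\log N}\Big(\frac{\log N}{N}\Big)^{\frac{\beta}{2\beta+d}},\qquad
\rho_n=N^{-1/2}+n^{-2\beta}+n^{-(\beta+s-1)}\one(s>1)+\delta_n^s .
\end{equation}
We show that $\rho_n$ is the minimax rate for $\beta$-H\"older spectral densities and the least favorable $s$-H\"older integrand. There is no restriction on $\beta$, $s$ or $d$, and no logarithmic gap between the bounds. The two middle terms of $\rho_n$ are the cost of the covariances at lags that do not occur in the sample. The last term is the cost of the roughness of $\varphi$.

The upper bound has two ingredients. First, the dependence between separated blocks of data affects a quadratic statistic only through the square of their maximal correlation. For blocks at distance of order $n$ this is $O(n^{-2\beta})$, an error that no estimator can avoid. Second, the bias is removed by a Taylor expansion whose degree is of order $\log N$ at a coarse resolution and decreases geometrically at finer ones. This is what yields the exact power of $\log N$ in $\delta_n$.

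The paper is arranged as follows. Section \ref{s:model} describes the model and gives examples. Section \ref{s:estimator} defines the estimator, and Section \ref{s:asymp} bounds its bias and stochastic error. Section \ref{s:minimax} contains the matching lower bounds, both for the least favorable integrand and for individual integrands. Section \ref{s:clt} treats asymptotic normality and efficiency. Section \ref{s:related} compares the results and methods with those for independent data. Proofs are outlined after the statements and given in full in the Supplement at the end of the paper.

\section{Spectral functionals of a stationary Gaussian field}\label{s:model}

The integers $d,p\ge1$ are fixed. Let $\HH$ be the real Euclidean space of Hermitian $p\times p$ matrices, with $\langle A,B\rangle=\tr(AB)$ and Frobenius norm $|A|$. An integral without limits denotes the average over $[-\pi,\pi]^d$. For a random vector $\xi$ we write $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. For a function $g$ on a Euclidean space, $\alpha>0$ and $j=\lceil\alpha\rceil-1$, let
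\[
\|g\|_{C^\alpha}=\max_{i\le j}\|D^ig\|_\infty+\sup_{x\ne y}\frac{\|D^jg(x)-D^jg(y)\|}{|x-y|^{\alpha-j}},
\]
where derivatives carry the operator norm of multilinear maps. Distances in $\Z^d$ are measured in the maximum norm.

\subsection{The model}

Let $X=\{X(t),\,t\in\Z^d\}$ be a zero-mean stationary Gaussian field with values in $\R^p$, observed on $\Lambda_n=\{1,\ldots,n\}^d$. We write $X_S=(X(t))_{t\in S}$. The spectral density $f$ is the $2\pi$-periodic $\HH$-valued function with
\[
\E[X(t+k)X(t)^\top]=f^\vee(k),\qquad\text{where } g^\vee(k):=\int g(\theta)e^{\ii k^\top\theta}.
\]
It satisfies $f(-\theta)=\overline{f(\theta)}$.

\medskip
\noindent\textbf{Assumption F.} For given $\beta>0$ and $L>1$, the spectral density belongs to
\[
\F=\F(\beta,L)=\big\{f:\ f(\theta)\ge L^{-1}\Id\text{ for all }\theta,\ \ \|f-\Id\|_{C^\beta}\le L\big\}.
\]

Let $T(g)=(g^\vee(t-u))_{t,u\in\Lambda_n}$ be the block Toeplitz matrix of $g$. Its eigenvalues lie between the infimum and the supremum of those of $g(\theta)$. The covariance matrix of the data is $T(f)$, so
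\begin{equation}\label{e:eig}
L^{-1}\Id\le\operatorname{Cov}(X_S)\le(L+1)\Id\qquad\text{for all }S\subset\Lambda_n .
\end{equation}

\subsection{Integral functionals}

The quantity to be estimated is $\Phi(f)=\int\varphi(f)$, where $\varphi:\HH\to\R$ is known. Replacing $\varphi(A)$ by $\{\varphi(A)+\varphi(\bar A)\}/2$ does not change $\Phi$, so we always assume $\varphi(\bar A)=\varphi(A)$.

\medskip
\noindent\textbf{Assumption I.} For a given $s>0$, the integrand belongs to $\B_s=\{\varphi:\|\varphi\|_{C^s}\le1\}$.
\medskip

The minimax risk is
\[
\Risk_n(\varphi)=\inf_{\hat\Phi}\,\sup_{f\in\F}\big(\E_f|\hat\Phi-\Phi(f)|^2\big)^{1/2},
\]
where the infimum is over all measurable functions of $X_{\Lambda_n}$. Only the values of $\varphi$ on the compact set $\{L^{-1}\Id\le A\le(L+1)\Id\}$ matter. The integrands in the following examples are therefore understood to be multiplied by a smooth cutoff that equals one near this set.

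\begin{example}\label{ex:smooth}
The integrand $\frac12\log\det A$ gives the entropy rate up to an additive constant. For $d=1$, $\exp(\int\log\det f)$ is the determinant of the one-step prediction error covariance. The integrand $\frac12\log(\det A_{11}\det A_{22}/\det A)$, where $A_{11},A_{22}$ are the diagonal blocks of $A$, gives the mutual information rate between two groups of coordinates of $X$.
\end{example}

\begin{example}\label{ex:kink}
Let $p=1$. The point of the rate--distortion curve at water level $D$ has distortion $\int\min(f,D)$ and rate $\frac12\int\log_+(f/D)$. The integral $\int|f-D|$ is the $L^1$ distance from a white noise spectrum. These three integrands are Lipschitz but not differentiable at $D$.
\end{example}

\section{Estimation based on separated blocks}\label{s:estimator}

We use a flat-top lag window \citep{politis}.

\medskip
\noindent\textbf{Assumption K.} The function $K:\R^d\to[0,1]$ is even and infinitely differentiable, equals one on $[-1/2,1/2]^d$, and vanishes outside $(-1,1)^d$.
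\medskip

For a periodic function $g$ and real $m\ge1$, let $W_mg(\theta)=\sum_kK(k/m)g^\vee(k)e^{-\ii k^\top\theta}$, and abbreviate $f_m=W_mf$. For a cube $Q\subset\Lambda_n$ of side at least $2m$, define
\begin{equation}\label{e:lag}
\hat f_{Q,m}(\theta)=\sum_{t,u\in Q}K\Big(\frac{t-u}m\Big)\frac{X(t)X(u)^\top}{|Q\cap(Q-(t-u))|}\,e^{-\ii(t-u)^\top\theta}.
\end{equation}
This is the lag-window estimator with the edge correction of \cite{guyon}, in the form used by \cite{ksh}. The correction gives $\E\hat f_{Q,m}=f_m$ exactly.

\medskip
\noindent\textbf{Levels and degrees.} The construction has three constants, chosen in this order: $\eta\in(0,1/2]$, a large $a\ge2^\beta\max(s,1)$, and a small $c_0>0$. Put
\[
r=\lceil c_0\log N\rceil,\qquad \Delta=(r/N)^{\beta/(2\beta+d)},\qquad\delta=\Delta/r,\qquad\lambda=\lceil\beta^{-1}\log_2r\rceil,
\]
so that $\delta\asymp\delta_n$. Level $l$ has bandwidth $m_l$ and degree $r_l$, where
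\[
m_l=2^l\Delta^{-1/\beta},\qquad r_l=\lceil a\,r\,2^{-l\beta}\rceil\qquad(0\le l\le\lambda).
\]
The top level has bandwidth $m_{\lambda+1}=m$, specified below, and degree $r_{\lambda+1}=J:=\max(1,\lceil s\rceil-1)$. Since $r\le2^{\lambda\beta}<2^\beta r$,
\begin{equation}\label{e:degrees}
r_l+1\ge s\quad\text{for all }l,\qquad\sum_{l\le\lambda}(1+l)r_l\le Cr,\qquad\sum_{l\le\lambda}r_l^{-1}\le C .
\end{equation}
Here and below, $C$ and $c$ denote positive constants that do not depend on $n$, $m$, $f\in\F$ or $\varphi\in\B_s$. Until $c_0$ is fixed in Theorem \ref{t:stoch}, they do not depend on $c_0$ either. All statements are for $n$ beyond a threshold, which may depend on $c_0$.

\medskip
\noindent\textbf{Blocks.} The main block is $Q_*=\{1,\ldots,\lfloor(1-\eta)n\rfloor\}^d$. In the corner $\{t\in\Lambda_n:\min_jt_j>(1-\eta/2)n\}$ place $J+2$ cubes whose sides and mutual distances are at least $c_1n$, where $c_1=c_1(\eta,J)\le\eta/2$. One of them is the pilot block $Q_\circ$, and $J$ others are the top-level blocks $Q_{\lambda+1,i}$, $1\le i\le J$. Inside the remaining one, place cubes $Q_{l,i}$, $0\le l\le\lambda$, $1\le i\le r_l$, whose sides and mutual distances are at least $cnr^{-1/d}$. This is possible by \eqref{e:degrees}, and these sides exceed $2m_\lambda$ for large $n$. The top bandwidth is any $m\in[m_\lambda,c_1n/2]$.

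The pilot estimate is $\tilde f=\hat f_{Q_\circ,m_0}$. We decompose $f_m-\tilde f=\sum_{l=0}^{\lambda+1}g_l$ and estimate each $g_l$ repeatedly:
\[
\begin{aligned}
g_0&=f_{m_0}-\tilde f,&\qquad Y_{0,i}&=\hat f_{Q_{0,i},m_0}-\tilde f,\\
g_l&=f_{m_l}-f_{m_{l-1}},& Y_{l,i}&=\hat f_{Q_{l,i},m_l}-\hat f_{Q_{l,i},m_{l-1}}\qquad(l\ge1).
\end{aligned}
\]
At every level, the error $\xi_{l,i}=Y_{l,i}-g_l$ is a centered quadratic function of the data in $Q_{l,i}$ alone.

\medskip
\noindent\textbf{The estimator.} Fix a real Schwartz function $\chi$ on $\HH$ whose Fourier transform equals one near the origin and is supported in the unit ball. Let $\psi$ be the convolution of $\varphi$ with $\delta^{-p^2}\chi(\cdot/\delta)$. Let $\mathcal N$ be the set of multi-indices $\nu=(\nu_0,\ldots,\nu_{\lambda+1})$ with $0\le\nu_l\le r_l$, and write $|\nu|=\sum\nu_l$ and $\nu!=\prod\nu_l!$. For an array $y=(y_{l,i})$ of elements of $\HH$, put
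\[
P(y)=\sum_{\nu\in\mathcal N,\ |\nu|\ge2}\frac1{\nu!}\,D^{|\nu|}\psi(\tilde f)\big[\,y_{l,i}:\ 0\le l\le\lambda+1,\ 1\le i\le\nu_l\,\big],
\]
where the brackets list the arguments of the symmetric multilinear form and the frequency $\theta$ is suppressed. The estimator is
\begin{equation}\label{e:est}
\hat\Phi_n=\int\Big\{\psi(\tilde f)+\big\langle\nabla\psi(\tilde f),\hat f_{Q_*,m}-\tilde f\big\rangle+P(Y)\Big\}.
\end{equation}

\begin{remark}
The integrand in \eqref{e:est} is a Taylor polynomial for $\psi(\tilde f+\sum_lg_l)$, of degree $r_l$ in $g_l$, in which each factor is estimated from its own block. For $1\le l\le\lambda$ we have $|g_l|/\delta=O(r2^{-l\beta})$, so degree $r_l$ suffices to control the remainder. The noise increases with $l$, but the degrees decrease fast enough that the total amplification of the noise is only $e^{Cr}$, which is a small power of $N$.
\end{remark}

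\section{Asymptotic properties}\label{s:asymp}

Assumptions F, I and K are in force in this section. Let $P(g)$ be the value of $P$ at $y_{l,i}=g_l$, and let $\Phi_n^\circ$ be \eqref{e:est} with $\hat f_{Q_*,m}$ and $P(Y)$ replaced by $f_m$ and $P(g)$. Then
\begin{equation}\label{e:decomp}
\hat\Phi_n-\Phi(f)=\{\Phi_n^\circ-\Phi(f)\}+U_n+V_n,
\end{equation}
where
\[
U_n=\int\big\langle\nabla\psi(\tilde f),\hat f_{Q_*,m}-f_m\big\rangle,\qquad V_n=\int\{P(Y)-P(g)\}.
\]

\subsection{Asymptotic bias}

If the blocks were independent, the first term of \eqref{e:decomp} would be the conditional bias given the pilot. Put
\[
\kappa(m)=m^{-2\beta}+m^{-(\beta+s-1)}\one(s>1).
\]

\begin{thm}\label{t:bias}
If $a$ is large enough, then $\|\Phi_n^\circ-\Phi(f)\|_2\le C\{\delta^s+\kappa(m)\}$.
\end{thm}

\begin{proof}[Proof (Outline)]
Bernstein's inequality controls all derivatives of $\psi$, and the Taylor remainders of the different levels add up to $O(\delta^s)$. This compares $\Phi_n^\circ$ with $\Phi(f_m)$. In $\Phi(f_m)-\Phi(f)$, the linear term pairs the high frequencies of $f$ with those of $\nabla\varphi(f)$, and so gains the smoothness of both. See Section \ref{S:bias}.
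\end{proof}

\subsection{Stochastic error}

The following lemma takes the place of independence between blocks.

\begin{lemma}\label{l:split}
Let $m\ge1$, let $Q\subset\Lambda_n$ be a cube of side at least $2m$, and let $S\subset\Lambda_n$ be at distance at least $h\ge1$ from $Q$. Let $b(\theta)\in\HH$ be a measurable function of $\theta$ and $X_S$. Then
\[
\Big\|\int\langle b,\hat f_{Q,m}-f_m\rangle\Big\|_2\le C\big(|Q|^{-1/2}+h^{-2\beta}\big)\sup_\theta\|b(\theta)\|_4 .
\]
\end{lemma}

\begin{thm}\label{t:stoch}
Let $\epsilon_n=N^{-1/2}+n^{-2\beta}$. Fix $a$ as in Theorem \ref{t:bias}. If $c_0$ is small enough, the following hold uniformly in $f$, $\varphi$ and $m$.
\begin{itemize}
\item[(a)] If $s>1$, then $\|U_n\|_2\le C\epsilon_n$ and $\|V_n\|_2\le\{C(m/n)^{d/2}+o(1)\}\epsilon_n$.
\item[(b)] If $s\le1$, then $\|U_n\|_2+\|V_n\|_2=o(\delta^s)$.
\end{itemize}
\end{thm}

\begin{proof}[Proof (Outline)]
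The function $P$ is affine in each $y_{l,i}$. Replacing the $Y_{l,i}$ by $g_l$ one at a time expresses $V_n$ as a sum of $O(r)$ terms of the form treated in Lemma \ref{l:split}. Their coefficients are products of up to $O(r)$ dependent factors, which we bound by a Gaussian decoupling inequality. The lemma and the theorem are proved in Sections \ref{S:split} and \ref{S:stoch}.
\end{proof}

\subsection{Rates of convergence}

Theorems \ref{t:bias} and \ref{t:stoch}, inserted in \eqref{e:decomp}, give the upper bound.

\begin{thm}\label{t:upper}
With $\eta=1/2$, $m=c_1n/2$, and $a,c_0$ as above,
\[
\sup_{\varphi\in\B_s}\,\sup_{f\in\F}\|\hat\Phi_n-\Phi(f)\|_2\le C\rho_n .
\]
\end{thm}

For smooth integrands two levels are enough. Let $\check\Phi_n$ be the estimator \eqref{e:est} with
\[
\psi=\varphi,\qquad\lambda=0,\qquad r_0=r_1=2,\qquad m_0=n^{2/3},\qquad m_1=m=c_1n/2,
\]
where $\eta=1/2$ and the five auxiliary blocks have sides and mutual distances at least $c_1n$. This estimator does not involve $\beta$ or $L$.

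\begin{thm}\label{t:adapt}
Suppose that $\varphi$ has bounded derivatives of all orders. Then for every $\beta>0$ and $L>1$,
\[
\sup_{f\in\F(\beta,L)}\|\check\Phi_n-\Phi(f)\|_2=O(N^{-1/2}+n^{-2\beta}).
\]
\end{thm}

The proof is in Section \ref{S:adapt}.

\begin{remark}
The lower bound on $f$ in Assumption F is not needed for these rates, as long as $\varphi$ has the stated smoothness on all of $\HH$. Adding simulated standard white noise to the data changes $f$ to $f+\Id$, and the theorems then apply with the integrand $\varphi(\cdot-\Id)$ and a larger $L$.
\end{remark}

\section{Minimax rates}\label{s:minimax}

Our main result is that none of the four terms of $\rho_n$ can be improved.

\begin{thm}\label{t:minimax}
For all $d,p\ge1$, $\beta,s>0$ and $L>1$,
\[
\sup_{\varphi\in\B_s}\Risk_n(\varphi)\asymp\rho_n .
\]
\end{thm}

Three of the four terms already arise for fixed integrands. Let $\mathcal U$ be the set of real symmetric matrices $A$ with $A>L^{-1}\Id$ and $|A-\Id|<L$.

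\begin{thm}\label{t:smooth}
If $\varphi$ has bounded derivatives of all orders and is not affine on $\mathcal U$, then
\[
\Risk_n(\varphi)\asymp N^{-1/2}+n^{-2\beta}.
\]
\end{thm}

\begin{thm}\label{t:kink}
Let $p=1$, $D\in(L^{-1},L+1)$ and $0<s<1+d/(2\beta)$. Suppose that $\varphi$ is continuous and that, for some polynomial $P_0$, some $c_*\neq0$ and some $\varepsilon>0$,
\begin{equation}\label{e:kink}
\varphi(D+x)=P_0(x)+c_*x_+^s+O(|x|^{s+\varepsilon})\qquad\text{as }x\to0 .
\end{equation}
Then $\liminf_n\delta_n^{-s}\,\Risk_n(\varphi)>0$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{t:minimax}--\ref{t:kink} (Outline)]
Adding a multiple of $n^{-\beta}\cos(n\theta_1)$ to $f$ does not change the law of the data. It changes $\Phi(f)$ by order $n^{-2\beta}$ through the quadratic term. It changes $\Phi(f)$ by order $n^{-(\beta+s-1)}$ through the linear term if $\varphi'(f)$ oscillates at the same frequency. Theorem \ref{t:kink} uses two product priors whose first $O(\log N)$ moments agree. The likelihood does not factor over the coordinates of the prior, so we exchange the coordinates one at a time and use an exact determinant formula for each exchange. See Section \ref{S:lower}.
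\end{proof}

Theorem \ref{t:smooth} covers Example \ref{ex:smooth}. The integrands of Example \ref{ex:kink} satisfy \eqref{e:kink} with $s=1$, and $\rho_n\asymp\delta_n$ when $s=1$. This gives the following.

\begin{cor}
For $D\in(L^{-1},L+1)$, each of the three functionals of Example \ref{ex:kink} has minimax risk of exact order
\[
N^{-\beta/(2\beta+d)}(\log N)^{-(\beta+d)/(2\beta+d)} .
\]
\end{cor}

\begin{remark}
The third term of $\rho_n$ is dominated by the others when $\beta\le1$, $\beta\ge d/2$ or $s\ge\beta+1$, and hence whenever $d\le2$. It cannot be omitted in general. For $d=12$, $\beta=7/2$ and $s=3$ the minimax rate is $n^{-11/2}$, while the other three terms are $O(n^{-6})$.
\end{remark}

\section{Asymptotic distribution and efficiency}\label{s:clt}

Let $s>1$, and put
\[
G=\nabla\varphi\circ f,\qquad v^2(\varphi,f)=2\int\tr\{(Gf)^2\}.
\]
This is the usual information bound for $\Phi(f)$ at interior points of $\F$ \citep[cf.][]{hasminskii,ginovyan03}. Indeed, along a submodel $f+tH$ the functional has derivative $\int\langle G,H\rangle$, and Whittle's information per observation is $\frac12\int\tr\{(f^{-1}H)^2\}$. By the Cauchy--Schwarz inequality, the supremum of the resulting Cram\'er--Rao bounds is $v^2$.

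\begin{thm}\label{t:eff}
Let $s>1$. There exist estimators $\hat\Phi_n$, depending on $\varphi$, such that
\begin{equation}\label{e:eff}
\sup_{\varphi\in\B_s}\,\sup_{f\in\F}\Big|N\,\E_f\{\hat\Phi_n-\Phi(f)\}^2-v^2(\varphi,f)\Big|\to0
\end{equation}
if and only if
\begin{equation}\label{e:cond}
\beta>\frac d4,\qquad\beta+s-1>\frac d2,\qquad s\ge1+\frac d{2\beta}.
\end{equation}
Under \eqref{e:cond} the estimators can be taken of the form \eqref{e:est}, and for every $\varphi\in\B_s$ and $f\in\F$ they satisfy
\[
\sqrt N\{\hat\Phi_n-\Phi(f)\}\stackrel d\to\mathrm N\big(0,v^2(\varphi,f)\big).
\]
\end{thm}

\begin{proof}[Proof (Outline)]
Let $\eta$ and $m/n$ tend to zero slowly. Under \eqref{e:cond}, only $U_n$ contributes to \eqref{e:decomp} at the scale $N^{-1/2}$, and $U_n$ is close to the centered integral of the periodogram against $G$. Necessity follows from the constructions used for Theorem \ref{t:minimax}. See Section \ref{S:eff}.
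\end{proof}

\begin{remark}
Equality is permitted in the last condition of \eqref{e:cond} because of the negative power of $\log N$ in $\delta_n$. For smooth integrands the only condition is $\beta>d/4$, which is half the smoothness needed by the plug-in argument.
\end{remark}

\section{Related work and discussions}\label{s:related}

\subsection{Comparison with density estimation and white noise}

For a quadratic functional of a probability density, the minimax rate is $N^{-1/2}+N^{-4\beta/(4\beta+d)}$ \citep{bickel,birge}. Theorem \ref{t:smooth} has the same elbow at $\beta=d/4$, but below the elbow its rate $N^{-2\beta/d}$ is strictly slower. Adaptation also behaves differently. In white noise, adaptation to $\beta$ below the elbow costs a logarithmic factor \citep{efromovich}, whereas Theorem \ref{t:adapt} shows that here it is free.

\cite{golubev} proved that a scalar Gaussian time series with spectral smoothness above $1/2$ is asymptotically equivalent to a white noise model. That theorem does not cover rough spectra or random fields. Even within its range, it leads to a white noise problem for which \cite{lepski} obtained bounds that differ by a logarithmic factor. Their upper bound for the $L^1$ norm is $(N\log N)^{-\beta/(2\beta+1)}$. \cite{han} showed that it is sharp over Besov balls with a finite integrability index, and noted that their lower bound does not extend to H\"older balls. For $d=1$, our rate $\delta_n$ is smaller than that bound by the factor $(\log N)^{1/(2\beta+1)}$. The gain uses the uniform bound on the increments $g_l$, which holds on a H\"older ball.

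\subsection{Origin of the methods}

Expanding a functional around a pilot and estimating the resulting products from independent subsamples is a classical device; see \cite{nemirovski} and, for a recent general treatment, \cite{koltchinskii}. Different resolutions for different terms of the expansion were used by \cite{kerkyacharian}. Approximating a nonsmooth integrand at logarithmic degree, and proving the dual lower bound with moment-matching priors, goes back to \cite{lepski}; see also \cite{cai}. The squared correlation in Lemma \ref{l:split} is the second-order case of the Hermite expansion behind the inequality of \cite{gebelein}. Our contribution is to carry out this program for a single realization of a dependent field without losing anything in the rate, and to identify the terms caused by the unobserved lags.

Gaussianity is used in both Lemma \ref{l:split} and the decoupling step, and our results do not cover non-Gaussian fields or unbounded spectral densities. Except in Theorem \ref{t:adapt}, the estimator also requires knowledge of $\beta$ and $L$.

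\bigskip
\begin{center}{\large\sc Supplement}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Auxiliary facts}

\textbf{Smoothing.} The operator $W_m$ is convolution with a rescaled Schwartz function whose integral is one and whose higher moments vanish. By Taylor's formula,
\begin{equation}\label{e:jackson}
\|g-W_mg\|_\infty\le C_\alpha m^{-\alpha}\|g\|_{C^\alpha}.
\end{equation}
For the same reason $\|\psi-\varphi\|_\infty\le C\delta^s$, and $\|\nabla\psi-\nabla\varphi\|_\infty\le C\delta^{s-1}$ if $s>1$. Moreover,
\begin{equation}\label{e:deriv}
\|D^j\psi\|_\infty\le C\quad(j\le s),\qquad\|D^j\psi\|_\infty\le C\delta^{s-j}\quad(j\ge s),
\end{equation}
with $C$ independent of $j$. For $j<s$, put all derivatives on $\varphi$. For $j=\lceil s\rceil$, put one derivative on $\chi$ and use that $D\chi$ has integral zero. Larger $j$ follow from Bernstein's inequality: a bounded function with Fourier support in the ball of radius $1/\delta$ has unit directional derivatives bounded by $1/\delta$ times its supremum.

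\medskip
\noindent\textbf{Gaussian inequalities.} We use three known facts.
\begin{itemize}
\item[(G1)] If $Z$ is standard normal and $B$ is symmetric, then $\zeta=Z^\top BZ-\tr B$ satisfies $\|\zeta\|_2=\sqrt2\|B\|_\Fr$ and $\|\zeta\|_q\le C(\sqrt q\|B\|_\Fr+q\|B\|_\op)$ for $q\ge2$. This is the Gaussian Hanson--Wright inequality.
\item[(G2)] If $Z$ is Gaussian with any mean and covariance at most $\sigma^2\Id$, then $\Var F(Z)\le\sigma^2\E|\nabla F(Z)|^2$. This is the Gaussian Poincar\'e inequality.
\item[(G3)] If $(Z_1,\ldots,Z_j)$ is a centered Gaussian vector whose covariance is at most $q$ times the block diagonal matrix with blocks $\operatorname{Cov}(Z_i)$, then $\E\prod_iF_i(Z_i)\le\prod_i\|F_i(Z_i)\|_q$ for all nonnegative measurable $F_i$ \citep[Theorem 1]{cdp}.
\end{itemize}
By \eqref{e:eig}, (G3) applies to the data in any number of disjoint blocks, with $q=q_0:=L(L+1)$.

The real and imaginary parts of each entry of \eqref{e:lag} are quadratic forms in $X_Q$. Their matrices have entries bounded by $2^d/|Q|$, with at most $Cm^d$ nonzero entries in each row. Hence \eqref{e:eig} and (G1) give
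\begin{equation}\label{e:moment}
\|\hat f_{Q,m}(\theta)-f_m(\theta)\|_q\le C(\sqrt q\,\sigma+q\sigma^2),\qquad\sigma^2=m^d/|Q|\le1,\quad q\ge2 .
\end{equation}
Note that $m_0^d\,r/N=\Delta^2$ and $m_\lambda^{-\beta}\le\delta$. By \eqref{e:jackson} and \eqref{e:moment}, there is a constant $C_0$ that does not depend on $a$ such that, at every frequency,
\begin{equation}\label{e:g}
\|g_0\|_q\le C_0\Delta\Big(\sqrt{\frac qr}+\frac{q\Delta}r\Big),\qquad|g_l|\le C_0\Delta2^{-l\beta}\ \ (1\le l\le\lambda),\qquad|g_{\lambda+1}|\le C_0\delta .
\end{equation}
Since $|Q_{l,i}|\ge cN/r$ for $l\le\lambda$ and $|Q_{\lambda+1,i}|\ge cN$, we also have
\begin{equation}\label{e:xi}
\|\xi_{l,i}\|_q\le C_q2^{ld/2}\Delta\ \ (l\le\lambda),\qquad\|\xi_{\lambda+1,i}\|_q\le C_q(m/n)^{d/2}.
\end{equation}

\section{Proofs for Section \ref{s:asymp}}

\subsection{Proof of Theorem \ref{t:bias}}\label{S:bias}

We first bound the error caused by truncating the lags.

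\begin{lemma}\label{l:trunc}
For $m\ge2$, $\ |\Phi(f_m)-\Phi(f)|\le C\{m^{-\beta s}+\kappa(m)\}$.
\end{lemma}

\begin{proof}
For $s\le1$ this follows from \eqref{e:jackson}. For $s>1$, Taylor's formula gives
\[
\Phi(f_m)-\Phi(f)=\int\langle G,f_m-f\rangle+O\big(m^{-\beta\min(s,2)}\big),\qquad G=\nabla\varphi\circ f .
\]
The function $G$ satisfies
\begin{equation}\label{e:G}
\|G\|_{C^\gamma}\le C,\qquad\gamma=\min\{\beta,\ s-1,\ \beta(s-1)\}.
\end{equation}
Indeed, if $\min(\beta,s-1)\le1$ this follows by composing moduli of continuity, and otherwise by the chain rule. The Fourier coefficients of $f_m-f$ vanish for $|k|_\infty\le m/2$, so $f_m-f$ is orthogonal to $W_{m/2}G$. Therefore
\[
\Big|\int\langle G,f_m-f\rangle\Big|\le\|G-W_{m/2}G\|_\infty\|f_m-f\|_\infty\le Cm^{-\beta-\gamma},
\]
and $\beta+\gamma=\min\{2\beta,\beta+s-1,\beta s\}$.
\end{proof}

Since $m^{-\beta s}\le m_\lambda^{-\beta s}\le\delta^s$ and $\|\psi-\varphi\|_\infty\le C\delta^s$, it remains to show that $\|\Phi_n^\circ-\int\psi(f_m)\|_2\le C\delta^s$.

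Fix $\theta$ and let $F(t_0,\ldots,t_{\lambda+1})=\psi(\tilde f+\sum_lt_lg_l)$. Let $E_l$ denote evaluation at $t_l=1$, and let
\[
R_lF=\frac1{r_l!}\int_0^1(1-t_l)^{r_l}\,\partial_l^{r_l+1}F\,dt_l .
\]
Then $(E_l-R_l)F$ is the Taylor polynomial of $F$ of degree $r_l$ in $t_l$, taken at $0$ and evaluated at $1$. Operators with different indices commute. The integrand of $\Phi_n^\circ$ is $\prod_l(E_l-R_l)F$, while $\psi(f_m)=\prod_lE_lF$.

Expand the product. The term that contains $R_l$ exactly for the indices $l$ in a nonempty set $S$ involves a derivative of $\psi$ of order $\sum_{l\in S}(r_l+1)\ge s$. By \eqref{e:deriv}, it is bounded by $C\delta^s\prod_{l\in S}e_l$, where
\[
e_l=\frac{(|g_l|/\delta)^{r_l+1}}{(r_l+1)!}\le\Big(\frac{e|g_l|}{\delta r_l}\Big)^{r_l+1}.
\]
Consequently,
\begin{equation}\label{e:taylor}
\Big|\prod_l(E_l-R_l)F-\psi(f_m)\Big|\le C\delta^s\prod_{l=0}^{\lambda+1}(1+e_l).
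\end{equation}

We now apply \eqref{e:g}. At the top level, $e_{\lambda+1}\le C$. For $1\le l\le\lambda$ we have $\delta r_l\ge a\Delta2^{-l\beta}$, so $e_l\le2^{-r_l}\le1/r_l$ once $a\ge2eC_0$. By \eqref{e:degrees}, $\prod_{l\ge1}(1+e_l)\le C$. Finally, with $q=2r_0+2\le4r_0$,
\[
\|e_0\|_2\le\Big(\frac{e\|g_0\|_q}{\delta r_0}\Big)^{r_0+1}\le\big\{eC_0(2a^{-1/2}+4\Delta)\big\}^{r_0+1}\le1
\]
for large $a$ and $n$. The right side of \eqref{e:taylor} thus has $L^2$ norm at most $C\delta^s$, uniformly in $\theta$. Minkowski's inequality completes the proof.\qed

\subsection{Proof of Lemma \ref{l:split}}\label{S:split}

Write $\xi=\hat f_{Q,m}-f_m$, $H=\int\langle b,\xi\rangle$ and $b_*=\sup_\theta\|b(\theta)\|_4$. We bound the conditional mean and the conditional variance of $H$ given $X_S$.

\emph{The conditional mean.} The Fourier coefficients of $f_h$ vanish for $|k|_\infty\ge h$. Hence $\operatorname{Cov}(X_Q,X_S)$ is a submatrix of $T(f-f_h)$, and its operator norm is at most $Ch^{-\beta}$ by \eqref{e:jackson}. Let $Z_1=\operatorname{Cov}(X_Q)^{-1/2}X_Q$ and $Z_2=\operatorname{Cov}(X_S)^{-1/2}X_S$. By \eqref{e:eig}, the matrix $R=\E Z_1Z_2^\top$ satisfies $\|R\|_\op\le Ch^{-\beta}$. Given $Z_2$, the vector $Z_1$ is normal with mean $RZ_2$ and covariance $\Id-RR^\top$. For symmetric $B$, it follows that
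\[
\E[Z_1^\top BZ_1-\tr B\mid Z_2]=Z_2^\top R^\top BRZ_2-\tr(R^\top BR).
\]
By (G1), the $L^4$ norm of the right side is at most $C\|R\|_\op^2\|B\|_\Fr$. Applying this to the coordinates of $\xi(\theta)$ and using \eqref{e:moment}, we get
\[
\big\|\E[\xi(\theta)\mid X_S]\big\|_4\le Ch^{-2\beta}\|\xi(\theta)\|_2\le Ch^{-2\beta}.
\]
The inequalities of Minkowski and H\"older now give $\|\E[H\mid X_S]\|_2\le Ch^{-2\beta}b_*$.

\emph{The conditional variance.} Let $\ell$ be the side of $Q$, and put
\[
Z(\theta)=|Q|^{-1/2}\sum_{t\in Q}X(t)e^{-\ii t^\top\theta}.
\]
The estimator $\hat f_{Q,m}$ is obtained from the periodogram $ZZ^*$ by multiplying its $k$th Fourier coefficient by $K(k/m)\prod_jw(k_j/\ell)$. Here $w$ is a fixed even, compactly supported Lipschitz function equal to $(1-|x|)^{-1}$ on $[-1/2,1/2]$. Both $K$ and $w$ have integrable Fourier transforms. Therefore $\hat f_{Q,m}=\mu*(ZZ^*)$, where $\mu$ is a real, even signed measure on the torus of total variation at most $C$.

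Put $\tilde b=\mu*b$, so that $\sup_\theta\|\tilde b(\theta)\|_4\le Cb_*$. Up to a function of $X_S$, the variable $H$ equals $\int Z^*\tilde bZ$. By Parseval's identity, the linear map $X_Q\mapsto Z$ has norm $|Q|^{-1/2}$ into $L^2$ of the torus. The gradient of $H$ with respect to $X_Q$ therefore satisfies
\[
|\nabla H|^2\le\frac4{|Q|}\int|\tilde bZ|^2 .
\]
The conditional covariance of $X_Q$ given $X_S$ is at most $(L+1)\Id$, and $\|Z(\theta)\|_4\le C$ by \eqref{e:eig}. Thus (G2) gives
\[
\E\Var(H\mid X_S)\le\frac C{|Q|}\int\|\tilde b(\theta)\|_4^2\,\|Z(\theta)\|_4^2\le\frac{Cb_*^2}{|Q|}.
\]
Together with the bound on the conditional mean, this proves the lemma.\qed

\subsection{Proof of Theorem \ref{t:stoch}}\label{S:stoch}

Lemma \ref{l:split} with $Q=Q_*$ and $S=Q_\circ$, together with \eqref{e:deriv}, gives
\begin{equation}\label{e:U}
\|U_n\|_2\le C(1+\delta^{s-1})\epsilon_n .
\end{equation}

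To treat $V_n$, replace the arguments $Y_{l,i}$ of $P$ by $g_l$ one at a time, \emph{starting with the $J$ arguments of the top level}. Since $P$ is affine in each argument,
\begin{equation}\label{e:tele}
V_n=\sum_{l,i}\int\langle b_{l,i},\xi_{l,i}\rangle .
\end{equation}
Here $b_{l,i}$ is the gradient of $P$ in $y_{l,i}$, at an array whose other entries $y_{l',i'}$ equal either $Y_{l',i'}$ or $g_{l'}$. It depends only on the data in auxiliary blocks other than $Q_{l,i}$. We claim that
\begin{equation}\label{e:b}
\sup_\theta\|b_{l,i}(\theta)\|_4\le C(m/n)^{d/2}\one(l=\lambda+1)+(\delta+\delta^{s-J})e^{Cr}.
\end{equation}
Fix $\theta$ and write $b_{l,i}=b'+b''$, where $b'$ collects the terms with $|\nu|\le s$ and $b''$ those with $|\nu|>s$.

\emph{Terms with $2\le|\nu|\le s$.} There are at most $(\lambda+3)^{\lceil s\rceil}$ of them. Each has a bounded derivative of $\psi$ as its coefficient, and at least one and at most $s-1$ factors besides the differentiated one. By \eqref{e:g} and \eqref{e:xi}, for each fixed $q$, a top-level factor $Y_{\lambda+1,i'}$ has $L^q$ norm at most $C\{\delta+(m/n)^{d/2}\}$. Every other factor has $L^q$ norm at most $C2^{\lambda d/2}\Delta\le\delta r^C$. All these norms are bounded. Factors $Y_{\lambda+1,i'}$ are still present only when $l=\lambda+1$, and at most $J$ terms consist of such factors alone. H\"older's inequality yields
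\[
\|b'\|_4\le C(m/n)^{d/2}\one(l=\lambda+1)+\delta r^C .
\]

\emph{Terms with $|\nu|>s$.} Put a matrix of norm $\delta$ in position $(l,i)$ of the array $y$. By \eqref{e:deriv},
\begin{equation}\label{e:bb}
\delta|b''|\le C\delta^s\prod_{j=0}^{\lambda+1}S_j,\qquad S_j=\sum_{k=0}^{r_j}\frac1{k!}\prod_{i'\le k}\frac{|y_{j,i'}|}\delta .
\end{equation}
Define
\[
x_\circ=1+\frac{|g_0|}\Delta,\qquad x_{j,i'}=1+\frac{|\xi_{j,i'}|}{2^{jd/2}\Delta}\quad(j\le\lambda),\qquad x_{\lambda+1,i'}=1+|\xi_{\lambda+1,i'}| .
\]
These variables are at least one, and each depends on a different block. For $j\le\lambda$ we have $r\le2^{j\beta}r_j$, so \eqref{e:g} gives
\[
\frac{|y_{j,i'}|}\delta\le r_jz_{j,i'},\qquad z_{j,i'}=C\,2^{j(\beta+d/2)}\,x_{j,i'}\,x_\circ^{\one(j=0)}\ge1 .
\]
Hence $S_j\le e^{r_j}\prod_{i'\le r_j}z_{j,i'}$. By the second relation in \eqref{e:degrees},
\[
\prod_{j\le\lambda}S_j\le e^{Cr}\,x_\circ^{r_0}\prod_{j\le\lambda}\prod_{i'\le r_j}x_{j,i'} .
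\]
If $l\le\lambda$, all top-level entries equal $g_{\lambda+1}$, and $S_{\lambda+1}\le C$. If $l=\lambda+1$, one of the $J$ top-level entries has norm $\delta$. In both cases,
\[
S_{\lambda+1}\le C\delta^{-(J-1)}\prod_{i'\le J}x_{\lambda+1,i'} .
\]
By \eqref{e:g}, \eqref{e:xi} and $r_0\le Cr$, we have $\|x_\circ\|_{4q_0r_0}\le C$ and $\|x_{j,i'}\|_{4q_0}\le C$. There are at most $Cr$ blocks, so (G3) gives
\[
\Big\|x_\circ^{r_0}\prod_{j,i'}x_{j,i'}\Big\|_4\le\|x_\circ\|_{4q_0r_0}^{r_0}\prod_{j,i'}\|x_{j,i'}\|_{4q_0}\le e^{Cr}.
\]
Substituting in \eqref{e:bb}, we obtain $\|b''\|_4\le\delta^{s-J}e^{Cr}$. This proves \eqref{e:b}.

\emph{Conclusion.} Each $\xi_{l,i}$ is a centered lag-window estimate, or a difference of two such estimates, so Lemma \ref{l:split} applies to each term of \eqref{e:tele}. The factor $|Q|^{-1/2}+h^{-2\beta}$ is at most $C\epsilon_n$ for the $J$ top-level blocks, and at most $r^C\epsilon_n$ for the $O(r)$ others. Absorbing powers of $r$ into $e^{Cr}$, we get
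\begin{equation}\label{e:V}
\|V_n\|_2\le\big\{C(m/n)^{d/2}+(\delta+\delta^{s-J})e^{Cr}\big\}\epsilon_n .
\end{equation}
Here $e^{Cr}\le e^CN^{Cc_0}$, and $C$ does not depend on $c_0$.

If $s>1$, then $J<s$, and $\delta+\delta^{s-J}$ is bounded by a fixed negative power of $N$. Part (a) follows from \eqref{e:U} and \eqref{e:V} for small $c_0$. If $s\le1$, then $J=1$, and both bounds are at most $\delta^se^{Cr}\epsilon_n/\delta$. Since $\beta/(2\beta+d)<\min(1/2,2\beta/d)$, the ratio $\epsilon_n/\delta$ is bounded by a fixed negative power of $N$. Part (b) follows for small $c_0$.\qed

\subsection{Proof of Theorem \ref{t:adapt}}\label{S:adapt}

The decomposition \eqref{e:decomp} holds for $\check\Phi_n$. With two levels of degree two, the expansion in Section \ref{S:bias} shows that the integrand of $\Phi_n^\circ$ differs from $\varphi(f_m)$ by at most
\[
C\big(|g_0|^3+|g_1|^3+|g_0|^3|g_1|^3\big).
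\]
By \eqref{e:moment} and \eqref{e:jackson}, $\|g_0\|_6^3\le C(m_0/n)^{3d/2}=CN^{-1/2}$ and $|g_1|^3\le Cm_0^{-3\beta}=Cn^{-2\beta}$. Lemma \ref{l:trunc} with $s=\max(2,\beta+1)$ gives $|\Phi(f_m)-\Phi(f)|\le Cn^{-2\beta}$. Finally, $U_n$ and the four terms of \eqref{e:tele} have coefficients that are bounded in $L^4$, by H\"older's inequality and \eqref{e:moment}. Each is therefore $O(\epsilon_n)$ in $L^2$ by Lemma \ref{l:split}.\qed

\section{Proofs for Section \ref{s:minimax}}\label{S:lower}

Any two sites of $\Lambda_n$ differ by at most $n-1$ in their first coordinate. If $f_0,f_1\in\F$ differ by a constant matrix times $\cos(n\theta_1)$, then $T(f_0)=T(f_1)$, and the data have the same law under both. Every estimator $\hat\Phi$ then satisfies
\begin{equation}\label{e:same}
\max_{i=0,1}\big(\E_{f_i}|\hat\Phi-\Phi(f_i)|^2\big)^{1/2}\ge\tfrac12|\Phi(f_1)-\Phi(f_0)| .
\end{equation}

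\subsection{Proof of Theorem \ref{t:smooth}}\label{S:smooth}

The upper bound is Theorem \ref{t:adapt}. Since $\varphi$ is not affine on $\mathcal U$, there are $A\in\mathcal U$ and a real symmetric $B$ with $D^2\varphi(A)[B,B]\ne0$. After moving $A$ slightly in the direction $B$, we also have $D\varphi(A)[B]\ne0$.

Under the constant spectral densities $A$ and $A+N^{-1/2}B$, the observations are independent, and the Kullback--Leibler divergence between their laws is bounded. The two values of $\Phi$ differ by at least $cN^{-1/2}$. The two-point bound \citep[Theorem 2.2]{tsybakov} gives $\Risk_n(\varphi)\ge cN^{-1/2}$.

For a small $c_2>0$, both $f_0=A$ and $f_1=A+c_2n^{-\beta}B\cos(n\theta_1)$ belong to $\F$, and
\[
\Phi(f_1)-\Phi(f_0)=\tfrac14c_2^2\,n^{-2\beta}D^2\varphi(A)[B,B]+O(n^{-3\beta}).
\]
By \eqref{e:same}, $\Risk_n(\varphi)\ge cn^{-2\beta}$.\qed

\subsection{Proof of Theorem \ref{t:kink}}

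The next lemma is the dual form of a classical lower bound of Bernstein for polynomial approximation. We include a proof.

\begin{lemma}\label{l:prior}
For all large integers $R$, there are probability measures $\mu_0,\mu_1$ on $[-1,1]$ that have the same moments up to order $R$ and satisfy $\int_{-1}^1u_+^s\,(\mu_1-\mu_0)(du)\ge cR^{-s}$.
\end{lemma}

\begin{proof}
Let $d_R$ be the uniform distance on $[-1,1]$ from $u_+^s$ to the polynomials of degree at most $R$. By the Hahn--Banach theorem, some signed measure of total variation one annihilates these polynomials and integrates $u_+^s$ to $d_R$. Let $\mu_1$ and $\mu_0$ be twice its positive and negative parts. It remains to show that $\liminf R^sd_R>0$.

Suppose not. After rescaling, along a subsequence there are polynomials $p_R$ of degree at most $R$ with $\sup_{|x|\le R}|p_R(x)-x_+^s|\to0$. Let $k=\lceil s\rceil$, and let $q_R$ and $h$ be the $k$th forward differences, with unit step, of $p_R$ and $x_+^s$. The function $h$ is bounded on $\R$, vanishes on $(-\infty,-k]$, and equals $(x+k)^s$ on $[-k,-k+1]$. The $q_R$ converge pointwise to $h$ and are uniformly bounded on $[-R/2,R/2]$.

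By Bernstein's growth inequality, a polynomial of degree at most $R$ that is bounded by one on $[-1,1]$ is bounded at $z\in\mathbb C$ by $(|z|+\sqrt{1+|z|^2})^R\le e^{R|z|}$. Thus $|q_R(z)|\le Ce^{2|z|}$. By Montel's theorem, $h$ is the restriction of an entire function. This is impossible, because $h$ vanishes on a half-line but not identically.
\end{proof}

\emph{The family of spectral densities.} Fix a nonzero smooth function $\zeta:\R^d\to[0,1]$ with compact support in $(0,1)^d$. Let
\[
M=\big\lceil(N/\log N)^{1/(2\beta+d)}\big\rceil,\qquad\tau=c_2M^{-\beta}.
\]
For $j\in\{0,\ldots,M-1\}^d$, define $\zeta_j(\theta)=\zeta(M\theta-j)+\zeta(-M\theta-j)$ on $[-\pi,\pi]^d$ and extend it periodically. These functions are even and have disjoint supports. For $u=(u_j)$ with $|u_j|\le1$, put
\[
f_u=D+\tau\sum_ju_j\zeta_j .
\]
Since $\|\sum_ju_j\zeta_j\|_{C^\beta}\le CM^\beta$, all $f_u$ belong to $\F$ if $c_2$ is small. Let $R=\lceil C_2\log N\rceil$, where $C_2$ is chosen below. For $i=0,1$, let $\mathbb Q_i$ be the law of the data when the $u_j$ are drawn independently from the measure $\mu_i$ of Lemma \ref{l:prior}.

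\emph{The two mixtures are close.} Fix an index $j$ and the values of all coordinates of $u$ other than $u_j$. The covariance of the data is $\Sigma+u_j\tau T(\zeta_j)$, where $\Sigma\ge L^{-1}\Id$. The matrix $B=\tau\Sigma^{-1/2}T(\zeta_j)\Sigma^{-1/2}$ satisfies
\[
\|B\|_\op\le L\tau\to0,\qquad\|B\|_\Fr^2\le L^2\tau^2N\int\zeta_j^2\le C\tau^2NM^{-d}\le C_3\log N .
\]
Let $\ell_x$ be the likelihood ratio of $u_j=x$ against $u_j=0$, and let $\E_0$ denote expectation under $u_j=0$. Diagonalizing $B$ and evaluating one-dimensional Gaussian integrals gives
\[
\E_0[\ell_x\ell_y]=\det(\Id-xyB^2)^{-1/2}=\sum_{k\ge0}\alpha_k(xy)^k,\qquad\alpha_k\ge0 .
\]
The moments of $\mu_0$ and $\mu_1$ agree up to order $R$, and $-\frac12\log(1-z)\le z$ for $0\le z\le1/2$. Hence, for large $n$,
\begin{align*}
\E_0\Big(\int_{-1}^1\ell_x\,(\mu_1-\mu_0)(dx)\Big)^2&=\sum_{k>R}\alpha_k\Big(\int_{-1}^1x^k\,(\mu_1-\mu_0)(dx)\Big)^2\\
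&\le4e^{-R}\det(\Id-eB^2)^{-1/2}\le4\exp\big(-R+e\|B\|_\Fr^2\big).
\end{align*}
With $C_2=eC_3+4$, this is at most $4N^{-4}$. So changing the prior of $u_j$ from $\mu_0$ to $\mu_1$ changes the law of the data by at most $N^{-2}$ in total variation. The bound is uniform in the other coordinates, and it therefore persists when they are random. Changing the $M^d\le N$ coordinates one at a time shows that $\mathbb Q_0$ and $\mathbb Q_1$ are within $1/N$ in total variation.

\emph{The functional separates the two priors.} By the disjointness of the supports,
\[
\Phi(f_u)=\varphi(D)+M^{-d}\sum_j\omega(u_j),\qquad\omega(x)=\frac2{(2\pi)^d}\int_{(0,1)^d}\big\{\varphi(D+\tau x\zeta(z))-\varphi(D)\big\}\,dz .
\]
By \eqref{e:kink}, $\omega(x)$ is the sum of a polynomial of bounded degree, a term $c'\tau^sx_+^s$ with a constant $c'\ne0$, and a remainder $O(\tau^{s+\varepsilon})$. The polynomial has the same mean under $\mu_0$ and $\mu_1$, and $\tau^\varepsilon=o(R^{-s})$. The two prior means of $\Phi(f_u)$ therefore differ by at least $c(\tau/R)^s\asymp\delta_n^s$.

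Under either prior, the standard deviation of $\Phi(f_u)$ is at most
\[
M^{-d/2}\|\omega\|_\infty\le C\tau^{\min(1,s)+d/(2\beta)}=o(\delta_n^s),
\]
because $\min(1,s)+d/(2\beta)>s$. Suppose that some estimator had maximal risk $o(\delta_n^s)$ along a subsequence. By Chebyshev's inequality, comparing it with the midpoint of the two prior means would give a test between $\mathbb Q_0$ and $\mathbb Q_1$ whose two error probabilities tend to zero. This contradicts the total variation bound.\qed

\subsection{Proof of Theorem \ref{t:minimax}}\label{S:third}

The upper bound is Theorem \ref{t:upper}. For the lower bound it suffices to take $p=1$. Indeed, a scalar problem embeds in the general one through the spectral density $\operatorname{diag}(f,1,\ldots,1)$ and an integrand that depends only on the first diagonal entry.

Theorem \ref{t:smooth} gives the terms $N^{-1/2}$ and $n^{-2\beta}$. If $s<1+d/(2\beta)$, Theorem \ref{t:kink}, applied to $(x-1)_+^s$ times a small multiple of a smooth cutoff, gives the term $\delta_n^s$. Otherwise $\delta_n^s=o(N^{-1/2})$. If $s>1$ and $\beta\le1$, then $n^{-(\beta+s-1)}\le n^{-\beta s}=o(\delta_n^s)$. It remains to obtain the third term of $\rho_n$ when $s>1$ and $\beta>1$.

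Choose $c_2>0$ so small that
\[
f_0=1+c_2\cos\theta_1,\qquad f_1=f_0+c_2n^{-\beta}\cos(n\theta_1)
\]
belong to $\F$ for all $n$. Let $\zeta\ge0$ be a nonzero smooth function with compact support in $(0,\pi)$. Define $\varphi_n$ by
\[
\varphi_n(1+c_2\cos x)=c_3n^{-s}\zeta(x)\sin(nx),\qquad0\le x\le\pi,
\]
and $\varphi_n=0$ outside $[1-c_2,1+c_2]$. Then $\|\varphi_n^{(j)}\|_\infty\le C_jc_3n^{j-s}$ for every $j$, so $\varphi_n\in\B_s$ if $c_3$ is small. Also,
\[
\varphi_n'(1+c_2\cos x)=-\frac{c_3}{c_2}\,n^{1-s}\,\frac{\zeta(x)\cos(nx)}{\sin x}+O(n^{-s}).
\]
For the functional with integrand $\varphi_n$, Taylor's formula gives
\[
\Phi(f_1)-\Phi(f_0)=-\frac{c_3}\pi\,n^{1-s-\beta}\int_0^\pi\frac{\zeta(x)\cos^2(nx)}{\sin x}\,dx+O\big(n^{-s-\beta}+n^{2-s-2\beta}\big).
\]
The integral has a positive limit, and the remainder is $o(n^{1-s-\beta})$ because $\beta>1$. By \eqref{e:same}, $\Risk_n(\varphi_n)\ge cn^{-(\beta+s-1)}$.\qed

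\section{Proofs for Section \ref{s:clt}}\label{S:eff}

\subsection{Sufficiency in Theorem \ref{t:eff}}

Assume \eqref{e:cond}. Unless stated otherwise, limits are uniform in $f\in\F$ and $\varphi\in\B_s$. Since $\varphi(\bar A)=\varphi(A)$, we have $G(-\theta)=\overline{G(\theta)}$, and $T(G)$ is real and symmetric. Define
\[
L_n=N^{-1}\big\{X_{\Lambda_n}^\top T(G)X_{\Lambda_n}-\tr(T(G)T(f))\big\}.
\]

\emph{The limit of $L_n$.} We have $N\Var L_n=2N^{-1}\tr\{(T(G)T(f))^2\}$. By \eqref{e:jackson} and \eqref{e:G}, replacing $G$ and $f$ by $W_MG$ and $W_Mf$ changes both this expression and $v^2$ by $O(M^{-\gamma})$. For these banded Toeplitz matrices, the diagonal blocks of the fourfold product equal $\int(W_MG\,W_Mf)^2$ at all sites farther than $4M$ from the boundary of $\Lambda_n$. Letting $n\to\infty$ and then $M\to\infty$ gives $N\Var L_n\to v^2$. After diagonalization, $\sqrt NL_n$ is a linear combination of independent centered $\chi^2_1$ variables with coefficients $O(N^{-1/2})$. For fixed $f$ and $\varphi$, it converges in law to $\mathrm N(0,v^2)$ by Lyapunov's theorem.

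It is therefore enough to choose the tuning parameters so that
\begin{equation}\label{e:linear}
\sqrt N\,\|\hat\Phi_n-\Phi(f)-L_n\|_2\to0 .
\end{equation}

\emph{The nonlinear terms.} Fix $\eta$, and let $m=\vartheta n$ with a fixed $\vartheta\in(0,c_1/2]$. Condition \eqref{e:cond} gives $\delta^s+\kappa(m)=o(N^{-1/2})$ and $\epsilon_n\sim N^{-1/2}$. By Theorems \ref{t:bias} and \ref{t:stoch},
\begin{equation}\label{e:nonlin}
\limsup_n\sqrt N\,\|\hat\Phi_n-\Phi(f)-U_n\|_2\le C_\eta\vartheta^{d/2},
\end{equation}
where $C_\eta$ does not depend on $\vartheta$.

\emph{The linear term.} Put $U_n'=\int\langle G,\hat f_{Q_*,m}-f_m\rangle$. We have
\[
|\nabla\psi(\tilde f)-G|\le C\delta^{s-1}+C|\tilde f-f|^{\min(1,s-1)},
\]
and the right side tends to zero in $L^4$, uniformly in $\theta$. Lemma \ref{l:split} gives $\sqrt N\|U_n-U_n'\|_2\to0$.

The difference $U_n'-L_n$ is a centered quadratic form in the data. With $k=t-u$, its $(t,u)$ block is
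\[
G^\vee(k)\Big\{\frac{K(k/m)}{|Q_*\cap(Q_*-k)|}\one(t,u\in Q_*)-\frac1N\Big\}.
\]
The squared Frobenius norm of its matrix can thus be written as $N^{-1}\sum_k|G^\vee(k)|^2w_{n,k}$, with weights that do not depend on $f$ or $\varphi$. These weights are bounded by a constant that depends only on $d$. For fixed $k$, and with $\varrho=(1-\eta)^d$,
\[
w_{n,k}\to\varrho(\varrho^{-1}-1)^2+(1-\varrho)=\varrho^{-1}-1\le C\eta .
\]
By \eqref{e:G} and Parseval's identity, $\sum_k|G^\vee(k)|^2\le C$ and $\sum_{|k|_\infty\ge M}|G^\vee(k)|^2\le CM^{-2\gamma}$. With (G1) and \eqref{e:eig}, it follows that
\[
\limsup_n\sqrt N\,\|U_n'-L_n\|_2\le C\sqrt\eta,
\]
where $C$ depends on neither $\eta$ nor $\vartheta$.

Given $\eta$, choose $\vartheta$ so that the right side of \eqref{e:nonlin} is at most $\sqrt\eta$. The upper limit of the left side of \eqref{e:linear} is then at most $C\sqrt\eta$. Letting $\eta=\eta_n$ tend to zero sufficiently slowly, with the corresponding $a$, $c_0$ and $\vartheta$, proves \eqref{e:linear}.\qed

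\subsection{Necessity in Theorem \ref{t:eff}}

As before, it suffices to take $p=1$. If $s<1+d/(2\beta)$, then $\sqrt N\rho_n\to\infty$ while $v^2$ is bounded, so Theorem \ref{t:minimax} rules out \eqref{e:eff}. Assume from now on that $s\ge1+d/(2\beta)$.

If $\beta\le d/4$, take $\varphi\in\B_s$ equal to a positive multiple of $(x-1)^2$ near $1$, together with the pair $f_0,f_1$ of Section \ref{S:smooth} for $A=B=1$. If $\beta+s-1\le d/2$, then $\beta>1$, since otherwise $s-1\ge d/2$. In this case take $\varphi_n,f_0,f_1$ from Section \ref{S:third}.

In both cases $\|G\|_\infty\to0$ at $f_0$ and at $f_1$, so $v^2\to0$ at both points. On the other hand, the data have the same law under $f_0$ and $f_1$, and $|\Phi(f_1)-\Phi(f_0)|\ge cN^{-1/2}$. By \eqref{e:same}, no estimators satisfy \eqref{e:eff}.\qed

\end{document}
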